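\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\M{\mathbb{M}}
\def\T{\mathcal{T}}
\def\oo{\infty}
\def\ep{\varepsilon}
\def\hmu{\widehat{\mu}}

\title{The kernels that detect the Matuszewska indices of a weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jim\'enez-Garrido, Sanz and Schindl characterized the inequalities $\alpha(\sigma)<a$ and $\beta(\sigma)>b$ for the Matuszewska indices of a weight by integral conditions with a power kernel. We determine all the complex measures that can take the place of this kernel. They are those whose Mellin transform converges, possibly conditionally, in $(b,a)$ and is unbounded near the finite endpoints. We also compute the optimal constant in the resulting conditions. When the kernel is not positive, the characterization of $\alpha(\sigma)<a$ is for weights of order less than $a$. This restriction is unavoidable, since without it the set of suitable kernels is not even Borel. For positive kernels no restriction is needed, and either implication between the two classical integral conditions already singles out the same kernels.
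\end{abstract}

\maketitle

\section{Introduction}

Many properties of a space defined by a weight $\sigma$, that is, by a nondecreasing function tending to infinity, depend on whether some average of the dilates of $\sigma$ is dominated by $\sigma$. Strong nonquasianalyticity is a typical case. Building on N.~K.~Bari and S.~B.~Stechkin~\cite{BS}, S.~Aljan\v{c}i\'c and D.~Arandjelovi\'c~\cite{AA}, and R.~Meise and B.~A.~Taylor~\cite{MT}, J.~Jim\'enez-Garrido, J.~Sanz and G.~Schindl~\cite[Th.~2.11]{JSS} listed conditions equivalent to the inequality $\alpha(\sigma)<a$ for the upper Matuszewska index. The two integral conditions in their list are, for large $y$,
\begin{equation}\label{eq:classical}
\int_1^\oo\sigma(yt)\,\frac{dt}{t^{1+a}}\le C\sigma(y)
\qquad\text{and}\qquad
\int_1^y\frac{1}{\sigma(y/t)}\,\frac{dt}{t^{1+a}}\le\frac{C}{\sigma(y)}.
\end{equation}
They obtained a parallel list for the lower index $\beta(\sigma)$, and both lists for sequences \cite[Ths.~2.16, 3.11, 3.16]{JSS}. Criteria of this kind, again with power kernels, appear in recent work of L.~Neyt~\cite[Prop.~2.14]{Ne} and M.~Cadena~\cite[Ths.~3.1, 3.2]{Ca}. The latter also bounds the constant from below in terms of the index.

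Our purpose is to find \emph{all} the kernels for which these theorems are true. A kernel will be any complex Radon measure $\mu$ on $(0,\oo)$, and its Mellin transform $\hmu(s)=\int t^s\,d\mu(t)$ is not required to converge absolutely.

The closest earlier work on general kernels consists of the Mercerian theorems of D.~Drasin and D.~F.~Shea~\cite{DS2}, G.~S.~Jordan~\cite{Jo}, and N.~H.~Bingham and A.~Inoue~\cite{BI}; see also \cite[Ch.~5]{BGT}. There the quotient of the average by the function is assumed to \emph{converge}, and regular variation is deduced under sufficient conditions on an absolutely convergent kernel. From that theory we borrow the hypothesis on the order of the function and the idea of integrating a convolution inequality against a power. For positive kernels, the sufficiency of our criterion and the lower bound for the constant can also be deduced from the theorem on P\'olya peaks in~\cite{DS1}, and we do not regard those two facts as new. To our knowledge, the classification for complex kernels, the formula for the optimal constant, the converse statements of Section~3 and the results of Section~5 are new.

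The second section contains the main result, Theorem~\ref{th:main}. It states that the condition
$$\Big|\int g(yt)\,d\mu(t)\Big|\le Cg(y)$$
characterizes $b<\beta(g)\le\alpha(g)<a$, among the monotone functions $g$ of order less than $a$, if and only if $\hmu$ converges in $(b,a)$ and is unbounded near both endpoints. One-sided kernels give each inequality separately, and for the lower index no hypothesis on the order is made. Theorem~\ref{th:constant} shows that the infimum of the asymptotic constants $C$, over all functions equivalent to $g$, is
$$\max\{|\hmu(s)|:\ \beta(g)\le s\le\alpha(g)\}.$$
Theorem~\ref{th:trunc} gives the classification, with no hypothesis on the order, when the truncated integrals are required to be uniformly bounded. This covers all positive kernels.

In the third section we put a positive measure, with abscissa of convergence $a$, in both conditions~\eqref{eq:classical}. Theorem~\ref{th:positive} shows that either one implies the other exactly when $\hmu(a)=\oo$. The fourth section gives two applications to weight sequences.

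It is natural to expect that the hypothesis on the order could be dropped for every kernel, at least if $\hmu(s)\to+\oo$ as $s\uparrow a$. The last section disproves this. Moreover, by Theorem~\ref{th:borel}, no other Borel condition on the kernel can give the classification without that hypothesis.

\section{Kernels and O-regular variation}

\subsection{Weights and kernels}

In order to treat $\sigma$ and $1/\sigma$ together, we assume that
\medskip

\centerline{\textbf{$g:[1,\oo)\to(0,\oo)$ is monotone, and $g$ is extended by zero to $(0,1)$.}}
\medskip

\noindent A weight $\sigma$ in the sense of \cite{JSS} may be replaced by $\max(\sigma,1)$, which changes neither its indices nor the conditions considered there. We use the description of the indices in \cite[Th.~2.2.2]{BGT}:
$$\alpha(g)=\inf\{s:\ g(t)/t^s\text{ is almost decreasing}\},\qquad
\beta(g)=\sup\{s:\ g(t)/t^s\text{ is almost increasing}\}.$$
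Here $h$ is almost decreasing if $h(t')\le Ah(t)$ for some $A$ and all $t'\ge t\ge1$, and almost increasing if $1/h$ is almost decreasing. The order $\rho(g)=\limsup_{t\to\oo}\log g(t)/\log t$ satisfies $\beta(g)\le\rho(g)\le\alpha(g)$, and $\beta(1/g)=-\alpha(g)$. We write $\kappa\asymp g$ if $\kappa/g$ and $g/\kappa$ are bounded.

A \emph{kernel} is a complex Radon measure $\mu$ on $(0,\oo)$, so its variation is finite on compact sets. Integrals are improper, separately at $0$ and at $\oo$. We put
$$\hmu(s)=\int t^s\,d\mu(t),\qquad T_\mu g(y)=\int g(yt)\,d\mu(t),\qquad
C_\mu(g)=\limsup_{y\to\oo}\frac{|T_\mu g(y)|}{g(y)},$$
where $s$ is real, and we consider the condition
\begin{itemize}
\item[$(B_\mu)$] $T_\mu g(y)$ converges for every $y\ge1$, and $|T_\mu g|\le Cg$ on $[1,\oo)$ for some $C$.
\end{itemize}
Throughout the section, $\mu$, $b$ and $a$ are in one of three situations:
\begin{itemize}
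\item $b=-\oo$, $a\in\R$ and $\mu$ is carried by $[1,\oo)$;
\item $b\in\R$, $a=\oo$ and $\mu$ is carried by $(0,1]$;
\item $-\oo<b<a<\oo$ and $\mu$ is arbitrary.
\end{itemize}
The property to be characterized is
\begin{itemize}
\item[$(I)$] $\alpha(g)<a$ if $a$ is finite, and $\beta(g)>b$ if $b$ is finite.
\end{itemize}
We call $g$ \emph{subcritical} if $a=\oo$ or $\rho(g)<a$. Every function with $(I)$ is subcritical. The first condition in \eqref{eq:classical} belongs to the first situation, with $g=\sigma$, and the other one to the second, with $g=1/\sigma$. For the integral conditions in \cite[Th.~2.16]{JSS} the roles of $\sigma$ and $1/\sigma$ are exchanged.

All the proofs, except in Section~4, are written in the logarithmic variable. Thus $f(x)=g(e^x)$ vanishes for $x<0$, and its indices and order are those of $g$. We regard $\mu$ as a measure on $\R$, so that
$$\hmu(s)=\int e^{su}\,d\mu(u),\qquad T_\mu f(x)=\int f(x+u)\,d\mu(u).$$
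The restriction of $\mu$ to $[-L,L]$ is denoted by $\mu_L$.

\subsection{Auxiliary results}

We call $\varphi\ge0$ \emph{unimodal} if all the sets $\{\varphi>r\}$ are intervals. The translates of $f$ are unimodal. For such $\varphi$, a Radon measure $\nu$ and a bounded interval $I$, the formula $\int_I\varphi\,d\nu=\int_0^\oo\nu(I\cap\{\varphi>r\})\,dr$ gives
\begin{equation}\label{eq:cake}
\Big|\int_I\varphi\,d\nu\Big|\le\sup_I\varphi\cdot\sup\{|\nu(I')|:\ I'\subseteq I\text{ an interval}\}.
\end{equation}
Let $K_c$ be the supremum of $|\int_Ie^{cu}\,d\mu|$ over all bounded intervals. It is finite if $\hmu(c)$ converges, and \eqref{eq:cake} yields
\begin{equation}\label{eq:abel}
\Big|\int_Ie^{su}\,d\mu(u)\Big|\le K_c\sup_{u\in I}e^{(s-c)u}.
\end{equation}
Hence $\hmu$ converges in $(b,a)$ if and only if $K_c<\oo$ for every $c\in(b,a)$.

\begin{lemma}\label{lem:tails}
Let $\hmu$ converge in $(b,a)$ and let $b<p\le q<a$. There exist $K,\delta>0$ with the following property. If $L\ge0$, the interval $I$ is disjoint from $(-L,L)$, and $\varphi$ is unimodal with $\varphi(u)\le\max(e^{pu},e^{qu})$ on $I$, then $\int_I\varphi\,d\mu$ converges and has modulus at most $Ke^{-\delta L}$.
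\end{lemma}

\begin{proof}
Take $\delta>0$ with $b<p-\delta$ and $q+\delta<a$. By \eqref{eq:abel}, every interval $I'\subseteq[n,n+1)$ satisfies $|\mu(I')|\le A\min(e^{-(p-\delta)n},e^{-(q+\delta)n})$, with $A$ independent of $n\in\mathbb Z$. By \eqref{eq:cake}, the integral over any subinterval of $I\cap[n,n+1)$ is $O(e^{-\delta|n|})$. We sum over $n$.
\end{proof}

Suppose that $\hmu$ converges in $(b,a)$. The lemma shows that $\hmu$ is continuous there, and that $T_{\mu_L}f\to T_\mu f$ locally uniformly when $f$ is subcritical. If $f$ satisfies $(I)$, we may take $\varphi(u)=f(x+u)/(Af(x))$ with $A$ independent of $x\ge0$. Therefore
\begin{equation}\label{eq:easy}
(I)\ \text{ implies }\ (B_\mu)\ \text{ and }\ \sup_{x\ge0}\frac{|T_\mu f(x)-T_{\mu_L}f(x)|}{f(x)}\le K'e^{-\delta L},\quad L\ge0.
\end{equation}

The next identity replaces the positivity of the kernel. Given $s$, we write
$$U_s(x)=\int_0^\oo f(x+v)e^{-sv}\,dv,\qquad V_s(x)=\int_{-\oo}^0f(x+v)e^{-sv}\,dv.$$
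In all formulas below, the terms $U$ are to be omitted if $a=\oo$, and the terms $V$ if $b=-\oo$.

\begin{lemma}\label{lem:identity}
Let $\hmu$ converge in $(b,a)$, let $f$ be subcritical and let $b<b'<s<a'<a$. Put $h(x)=f(x)e^{-sx}$ and
$$\Theta_s(x)=\int_\R h(x+v)\theta_s(v)\,dv,\qquad
\theta_s(v)=\begin{cases}\int_{(v,\oo)}e^{su}\,d\mu(u),&v\ge0,\\[2pt]
-\int_{(-\oo,v)}e^{su}\,d\mu(u),&v<0.\end{cases}$$
Then, for $0\le x<y$,
\begin{gather}
\int_x^ye^{-sz}T_\mu f(z)\,dz=\hmu(s)\int_x^yh(z)\,dz+\Theta_s(y)-\Theta_s(x),\label{eq:identity}\\
e^{sx}|\Theta_s(x)|\le K_{a'}U_{a'}(x)+K_{b'}V_{b'}(x).\label{eq:boundary}
\end{gather}
If $\mu$ has compact support, \eqref{eq:identity} holds for every $f$ and every $s\in\R$.
\end{lemma}

\begin{proof}
By \eqref{eq:abel}, $|\theta_s(v)|\le K_{a'}e^{(s-a')v}$ for $v\ge0$ and $|\theta_s(v)|\le K_{b'}e^{(s-b')v}$ for $v<0$. For a one-sided kernel, $\theta_s$ vanishes on the opposite half-line. This gives \eqref{eq:boundary}. For compactly supported $\mu$, we obtain \eqref{eq:identity} by integrating
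$$\int_x^yh(z+u)\,dz=\int_x^yh(z)\,dz+\int_0^u\big(h(y+v)-h(x+v)\big)\,dv$$
against $e^{su}d\mu(u)$. In general we apply this to $\mu_L$ and let $L\to\oo$. On the left the convergence is uniform. On the right it is dominated, because the bounds for $\theta_s$ hold uniformly in $L$ and, if $a$ is finite, we may choose $a'>\rho(f)$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Let $s\in\R$, $\ell>0$ and $P_n=\int_{n\ell}^{(n+1)\ell}f(x)e^{-sx}\,dx$.
\begin{enumerate}[(i)]
\item If $\sum_{j\ge n}P_j\le KP_n$ for all large $n$, then $\alpha(f)<s$.
\item If $\sum_{j\le n}P_j\le KP_n$ for all large $n$, then $\beta(f)>s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $h(x)=f(x)e^{-sx}$ and $\vartheta=1-1/K$. Since $f$ is monotone, there is $A$ such that
$$A^{-1}\min(P_{n-1},P_{n+1})\le h(x)\le A\max(P_{n-1},P_{n+1}),\qquad n\ell\le x<(n+1)\ell,\quad n\ge1.$$
In case (i) the tails of the series decrease at least by the factor $\vartheta$ at each step, so $P_{n+j}\le K\vartheta^jP_n$ for large $n$ and $j\ge0$. Hence there are $A',\ep>0$ with $f(x+u)\le A'e^{(s-\ep)u}f(x)$ for large $x$ and $u\ge2\ell$. With another constant this holds for all $x,u\ge0$. Indeed, $f(x+u)$ lies between $f(x)$ and $f(x+2\ell)$ when $u\le2\ell$, and $\log f$ is locally bounded. In case (ii) the partial sums give $P_n\le K\vartheta^jP_{n+j}$, and in the same way $f(x)\le A'e^{-(s+\ep)u}f(x+u)$.
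\end{proof}

The following lemma is a relative of the theorem of J.~Lindenstrauss and L.~Tzafriri~\cite{LT} on the powers that lie in the closed convex hull of the dilates of an Orlicz function.

\begin{lemma}\label{lem:compact}
If $\mu$ is carried by $[-L,L]$, then $|\hmu(s)|\le C_\mu(f)$ for every $f$ and every real $s$ with $\beta(f)\le s\le\alpha(f)$.
\end{lemma}

\begin{proof}
Suppose that $|\hmu(s)|>C_\mu(f)$, and define $P_n$ with $\ell=2L>0$. We apply \eqref{eq:identity} with $x=(2m+1)L$ and $y=(2n+1)L$. As $\theta_s$ is bounded and vanishes outside $[-L,L]$, there are $K$ and $m_0$ with
$$\sum_{j=m}^nP_j\le K(P_m+P_n),\qquad m_0\le m<n.$$
If $\liminf P_n<\oo$, the series converges. Letting $n\to\oo$, we get the hypothesis of Lemma~\ref{lem:blocks}.(i), so $\alpha(f)<s$. Otherwise $P_n\to\oo$. Taking $m=m_0$, we get the hypothesis of Lemma~\ref{lem:blocks}.(ii), so $\beta(f)>s$.
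\end{proof}

\begin{lemma}\label{lem:powers}
Let $\hmu$ converge in $(b,a)$, let $J=[p,q]\subset(b,a)$ and let $\ep>0$. Every sufficiently large $L$ has the following property. Suppose that $f(z)=f(0)\exp\int_0^z\xi$ is monotone on $[0,\oo)$, with $\xi$ continuous, and that $x\ge L$ satisfies
\begin{enumerate}[(a)]
\item the mean of $\xi$ over any bounded subinterval of $[0,\oo)$ with endpoint $x$ belongs to $J$,
\item $|\xi(x+u)-\xi(x)|\le1/L$ for $|u|\le L$.
\end{enumerate}
Then $|T_\mu f(x)/f(x)-\hmu(\xi(x))|\le\ep$.
\end{lemma}

\begin{proof}
By (a), Lemma~\ref{lem:tails} applies to $\varphi(u)=f(x+u)/f(x)$ and to $e^{\xi(x)u}$. So there is $L_0$, depending only on $\mu$, $J$ and $\ep$, such that the region $|u|>L_0$ contributes at most $\ep/2$ to the difference. For $|u|\le L_0\le L$, (b) gives $|\log\varphi(u)-\xi(x)u|\le L_0/L$. The remaining contribution is thus at most $(e^{L_0/L}-1)\int_{[-L_0,L_0]}\max(e^{pu},e^{qu})\,d|\mu|$, which tends to $0$ as $L\to\oo$.
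\end{proof}

\subsection{Main theorems}

\begin{theorem}\label{th:main}
Let $\mu$, $b$ and $a$ be as above. The following are equivalent:
\begin{enumerate}[(i)]
\item for every subcritical monotone function $g$, condition $(B_\mu)$ holds if and only if $(I)$ holds,
\item $\hmu(s)$ converges for every $s\in(b,a)$, and $\hmu$ is unbounded near each finite endpoint of $(b,a)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(ii) $\Rightarrow$ (i) By \eqref{eq:easy}, $(I)$ implies $(B_\mu)$. Conversely, let $f$ be subcritical with $|T_\mu f|\le Cf$ on $[0,\oo)$.

If $a$ is finite, we choose $\max(b,\rho(f))<q<a'<a$ with $|\hmu(q)|\ge C+1$. The function $f(x)e^{-qx}$ is bounded, integrable and tends to $0$, and $\theta_q$ is integrable. Hence $\Theta_q(y)\to0$ as $y\to\oo$, and \eqref{eq:identity} gives
\begin{equation}\label{eq:U}
U_q(x)\le e^{qx}|\Theta_q(x)|,\qquad x\ge0.
\end{equation}

Let $b$ be finite, and put $q=b+1$ if $a=\oo$. Since $V_{b'}(0)=0$, \eqref{eq:boundary} shows that $|\Theta_p(0)|\le D$ with $D$ independent of $p\in(b,q)$. For such $p$ and $x\ge1$ we also have
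$$\int_0^xf(v)e^{-pv}\,dv\ge c_0:=\int_0^1f(v)e^{-qv}\,dv>0.$$
We choose $b<b'<p<q$ with $|\hmu(p)|\ge C+1+D/c_0$. Then \eqref{eq:identity} on $[0,x]$ gives
\begin{equation}\label{eq:V}
V_p(x)\le e^{px}|\Theta_p(x)|,\qquad x\ge1.
\end{equation}

Adding \eqref{eq:U} and \eqref{eq:V} and using \eqref{eq:boundary}, we obtain $U_q+V_p\le K(U_{a'}+V_{b'})$ on $[1,\oo)$, with all terms finite. Since $a'>q$ and $b'<p$, there is $L$, independent of $x$, such that the region $|v|>L$ contributes at most $(U_q+V_p)/2$ to the right-hand side. Therefore
$$U_q(x)+V_p(x)\le K'\int_{x-L}^{x+L}f(z)\,dz,\qquad x\ge1.$$
We take $x=(2n+1)L$ and apply Lemma~\ref{lem:blocks} with $\ell=2L$. It gives $\alpha(f)<q$ if $a$ is finite, and $\beta(f)>p$ if $b$ is finite.
\smallskip

(i) $\Rightarrow$ (ii) For $s\in(b,a)$ the function $g(t)=t^s$ satisfies $(I)$. So $\int_{[-x,\oo)}e^{su}\,d\mu$ converges and is bounded for $x\ge0$. Thus $K_s<\oo$, and $\hmu$ converges in $(b,a)$.

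Suppose that $|\hmu|\le C$ on an open subinterval of $(b,a)$ adjacent to a finite endpoint $c$. We may assume that this subinterval does not contain $0$. In it we take a strictly monotone sequence $s_0,s_1,\dots$ tending to $c$. For $n\ge1$, let $J_n$ be the closed interval with endpoints $s_0$ and $s_n$. Let $L_n\ge n$ be an increasing sequence given by Lemma~\ref{lem:powers} for $J_n$ and $\ep=1$.

We divide $[0,\oo)$ into consecutive intervals $W_1,E_1,W_2,E_2,\dots$. On $W_n$ we put $\xi=s_0$. On $E_n$, $\xi$ goes linearly from $s_0$ to the value $s_n$ at the midpoint, and linearly back. We take $|E_n|\ge2L_n$ so large that the slopes have modulus at most $L_n^{-2}$, and then $|W_n|\ge2L_n$ so large that
\begin{equation}\label{eq:wait}
|c-s_0|\,|E_n|\le|s_1-s_0|\,|W_n|/2.
\end{equation}
The function $f(x)=\exp\int_0^x\xi$ is monotone. By \eqref{eq:wait}, the mean of $\xi$ over the union of the second half of $W_m$ and any initial part of $E_m$ lies in $J_1$. In particular $\rho(f)\in J_1$, so $f$ is subcritical and $T_\mu f$ is locally bounded.

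Let $x$ lie between the midpoints of $W_n$ and $W_{n+1}$. An interval with endpoint $x$ that meets some $E_m$ with $m>n$ contains the second half of $W_m$, and $\xi\in J_n$ outside these $E_m$. So condition (a) of Lemma~\ref{lem:powers} holds for $J_n$. Condition (b) holds because $[x-L_n,x+L_n]\subseteq W_n\cup E_n\cup W_{n+1}$. Hence $|T_\mu f(x)|\le(C+1)f(x)$, and $f$ satisfies $(B_\mu)$.

However, $\xi$ is within $1/L_n$ of $s_n$ on an interval of length $2L_n$. Thus $\beta(f)\le c\le\alpha(f)$, and $(I)$ fails.
\end{proof}

\begin{remark}
For each of the four integral conditions in \cite[Ths.~2.11, 2.16]{JSS}, the test functions needed in (i) $\Rightarrow$ (ii) are of the form $\sigma$ or $1/\sigma$ used there. So no further kernels appear if only those functions are considered.

Monotonicity can also be relaxed. If $\hmu$ converges absolutely in $(b,a)$, then (ii) implies (i) for all positive Borel functions $g$ such that $\log g$ is locally bounded and either $\alpha(g)<\oo$ or $\beta(g)>-\oo$. Indeed, Lemma~\ref{lem:tails} then needs no unimodality, and the two uses of monotonicity in Lemma~\ref{lem:blocks} remain valid up to constants.
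\end{remark}

\begin{theorem}\label{th:constant}
Let $\hmu$ converge in $(b,a)$ and let $g$ satisfy $(I)$. Then $C_\mu(g)\ge|\hmu(s)|$ for every real $s$ with $\beta(g)\le s\le\alpha(g)$. If both indices are finite, then
$$\inf\{C_\mu(\kappa):\ \kappa\text{ monotone},\ \kappa\asymp g\}=\max_{\beta(g)\le s\le\alpha(g)}|\hmu(s)|.$$
\end{theorem}

\begin{proof}
For the first assertion, we apply Lemma~\ref{lem:compact} to $\mu_L$ and let $L\to\oo$, using \eqref{eq:easy}. Since equivalent functions have the same indices, the infimum is at least the maximum.

Let $\ep>0$ be so small that $J=[\beta(g)-\ep,\alpha(g)+\ep]\subset(b,a)$, and put $\phi=\log f$. For large $W$ we have $(\phi(x+W)-\phi(x))/W\in J$ for all $x\ge0$. We define
$$\kappa(x)=\exp\Big(\frac1{W^2}\int_0^W\!\!\int_0^W\phi(x+v+w)\,dv\,dw\Big),\qquad x\ge0.$$
This function is monotone and lies between $f(x)$ and $f(x+2W)$, so $\kappa\asymp f$. Its logarithmic derivative
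$$\xi(x)=\frac1W\int_x^{x+W}\frac{\phi(v+W)-\phi(v)}{W}\,dv$$
takes values in $J$ and has Lipschitz constant at most $|J|/W$. For large $W$, Lemma~\ref{lem:powers} gives $C_\mu(\kappa)\le\max_J|\hmu|+\ep$. We let $\ep\to0$.
\end{proof}

Both indices are finite for every weight $\sigma$ with $\alpha(\sigma)<a<\oo$. For instance, the optimal constant in the first condition in \eqref{eq:classical} is $1/(a-\alpha(\sigma))$.

If the truncated integrals are bounded uniformly, no hypothesis on the order is required.

\begin{theorem}\label{th:trunc}
Let $\mu$ be a kernel carried by $[1,\oo)$ and let $a\in\R$. The following are equivalent:
\begin{enumerate}[(i)]
\item for every monotone $g$, we have $\alpha(g)<a$ if and only if
$\displaystyle\sup_{y,R\ge1}\frac1{g(y)}\Big|\int_{[1,R]}g(yt)\,d\mu(t)\Big|<\oo$,
\item $\hmu(s)$ converges for every $s<a$, and $\displaystyle\sup_{R\ge1}\Big|\int_{[1,R]}t^a\,d\mu(t)\Big|=\oo$.
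\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) Taking $g(t)=t^s$, we see that $K_s<\oo$ if and only if $s<a$.

(ii) $\Rightarrow$ (i) If $\alpha(f)<a$, the supremum is finite by \eqref{eq:easy}. Conversely, let $|T_{\mu_L}f|\le Cf$ for all $L$. We first show that $\alpha(f)<\oo$, which is clear if $f$ is nonincreasing. Let $f$ be nondecreasing. By (ii) the support of $\mu$ is unbounded, so $\mu(I)\ne0$ for some bounded interval $I\subset(1,\oo)$. We apply \eqref{eq:cake} with $d\nu=f(x+u)\,d\mu(u)$ and $\varphi(u)=1/f(x+u)$. This gives $|\mu(I)|\le2Cf(x)/f(x+1)$, whence $\alpha(f)<\oo$.

If $s:=\alpha(f)\ge a$, Lemma~\ref{lem:compact} gives $|\widehat{\mu_L}(s)|\le C$ for every $L$. Then $K_a\le K_s\le2C$ by \eqref{eq:abel}, contrary to (ii).
\end{proof}

\begin{corollary}\label{cor:positive}
Let $\mu$ be positive. Then $(B_\mu)$ is equivalent to $(I)$ for all monotone $g$ if and only if $\hmu$ is finite in $(b,a)$ and infinite at each finite endpoint.
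\end{corollary}

\begin{proof}
By monotone and dominated convergence, the stated condition is Theorem~\ref{th:main}.(ii). Suppose that it holds and that $a$ is finite. The restriction of $\mu$ to $[1,\oo)$ then satisfies Theorem~\ref{th:trunc}.(ii), so every $g$ with $(B_\mu)$ is subcritical.
\end{proof}

\section{Duality between the two integral conditions}

Let $\mu$ be a positive kernel on $[1,\oo)$. The analogues of \eqref{eq:classical} ask for a constant $C$ such that, for all $y\ge1$,
$$(F)\quad\int_{[1,\oo)}g(yt)\,d\mu(t)\le Cg(y),\qquad\qquad
(F')\quad\int_{[1,y]}\frac{d\mu(t)}{g(y/t)}\le\frac{C}{g(y)}.$$
These could conceivably be equivalent to each other, or to a nonstrict inequality for the index, for kernels outside Corollary~\ref{cor:positive}. We show that this does not happen.

\begin{theorem}\label{th:positive}
Suppose that $a=\sup\{s:\hmu(s)<\oo\}$ is finite. The following are equivalent:
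\begin{enumerate}[(i)]
\item $\hmu(a)=\oo$,
\item for every monotone $g$, each of $(F)$ and $(F')$ is equivalent to $\alpha(g)<a$,
\item for every monotone $g$, $(F)$ implies $(F')$,
\item for every monotone $g$, $(F')$ implies $(F)$,
\item for at least one of $(F)$ and $(F')$, its validity depends only on the pair $(\beta(g),\alpha(g))$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii) We apply Corollary~\ref{cor:positive} to $g$ and $\mu$, and then to $1/g$ and the image of $\mu$ under $t\mapsto1/t$, with $b=-a$.

Clearly (ii) implies (iii), (iv) and (v). Suppose now that $\hmu(a)<\oo$, so that $t^a$ satisfies $(F)$ and $(F')$. It suffices to construct monotone functions $f_1,f_2$, with both indices equal to $a$, such that $f_1$ satisfies only $(F)$ and $f_2$ only $(F')$. We use a geometric random sum, a standard device of renewal theory.

The probability measure $d\pi=e^{au}d\mu/\hmu(a)$ on $[0,\oo)$ has no finite exponential moment. Let $X_1,X_2,\dots$ and $N$ be independent, where each $X_i$ has law $\pi$ and $\mathbb P(N=n)=2^{-n-1}$ for $n\ge0$. Put
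$$Z=X_1+\dots+X_N,\qquad G(v)=\mathbb P(Z>v),\qquad w=1/G.$$
The function $G$ is positive, nonincreasing and tends to $0$. Conditioning on $N\ge1$ gives
\begin{equation}\label{eq:super}
\int G(v-u)\,d\pi(u)\le2G(v),\qquad v\in\R.
\end{equation}
Restarting the sum when it first exceeds $v$, and using the lack of memory of $N$, gives $w(v+u)\le w(v)w(u)$ for $v\in\R$ and $u\ge0$. By Fekete's lemma $\log w(v)/v$ has a limit as $v\to\oo$. The limit is $0$, since $Z$ has no finite exponential moment.

We claim that
\begin{equation}\label{eq:diverge}
\int w\,d\pi=\oo.
\end{equation}
Otherwise we choose $R$ with $\int_{(R,\oo)}w\,d\pi\le1/2$. From $w(X_1+\dots+X_n)\le w(nR)\prod_{X_i>R}w(X_i)$ we get
$$\mathbb E\,w(Z)\le\sum_{n\ge0}2^{-n-1}w(nR)(3/2)^n<\oo.$$
This is impossible, because $\mathbb E[w(Z);Z>v]\ge w(v)G(v)=1$ for every $v$.

Let $\ep=|a|/2$ if $a\ne0$ and $\ep=1$ otherwise. Let $Q$ be the convolution of $G$ with $e^{-\ep|u|}$. It is bounded and nonincreasing, it satisfies \eqref{eq:super}, and $\log Q$ is $\ep$-Lipschitz. Moreover $Q\asymp G$, since $G(v)\le G(v-u)\le w(u)G(v)$ for $u\ge0$ and $G(v-u)\le G(v)$ for $u<0$. We put
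$$h_1(x)=\sum_{j\ge1}A_jQ(x_j-x),\qquad h_2(x)=\sum_{j\ge1}B_jQ(x-x'_j),$$
with $A_1=B_1=x_1=x_1'=1$ and the following choices for $j\ge2$.
\begin{itemize}
\item We take $A_j$ with $A_jQ(j)\ge\sup Q\cdot\sum_{i<j}A_i$. Then we take $x_j\ge x_{j-1}+1$ so large that $A_jQ(x_j-x)\le2^{-j}Q(1)$ for $x\le x_{j-1}+j$.
\item We take $B_j>0$ with $B_j\sup Q\le2^{-j}B_iQ(i)$ for all $i<j$. Then we take $x_j'\ge j$ so large that the preceding terms add up to at most $B_jQ(j)$ on $[x_j'-j,\oo)$.
\end{itemize}
Both series converge. Within distance $j$ of $x_j$, respectively $x_j'$, the sum is at most three times its $j$-th term.

Let $f_1(x)=e^{ax}h_1(x)$ and $f_2(x)=e^{ax}/h_2(x)$ for $x\ge0$. They are nondecreasing if $a\ge0$ and, by the choice of $\ep$, nonincreasing if $a<0$. For $u\ge0$ the quotients $h_1(x+u)/h_1(x)$ and $h_2(x)/h_2(x+u)$ lie between $1$ and a constant times $w(u)$. So all the indices equal $a$. By \eqref{eq:super} for $Q$, $f_1$ satisfies $(F)$ and $f_2$ satisfies $(F')$, with $C=2\hmu(a)$. On the other hand,
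$$\int_{[0,j]}\frac{f_1(x_j)}{f_1(x_j-u)}\,d\mu(u)\qquad\text{and}\qquad
\int_{[0,j]}\frac{f_2(x'_j+u)}{f_2(x'_j)}\,d\mu(u)$$
are at least a fixed positive multiple of $\int_{[0,j]}w\,d\pi$, which tends to infinity by \eqref{eq:diverge}.
\end{proof}

\section{Weight sequences}

Let $\M=(M_p)_{p\ge0}$ be a weight sequence, so that $M_0=1$ and $m_p=M_{p+1}/M_p$ is nondecreasing and tends to infinity. Let $\gamma(\M)$ be Thilliez's index, $\omega(\M)=\liminf_p\log m_p/\log p$, and $\nu(t)=\#\{p:m_p\le t\}$. We use the following facts from \cite[Sects.~3.2--3.4 and 4.1]{JSS}. The function $m_{\lfloor t\rfloor}$ has lower index $\gamma(\M)$. Moreover $\alpha(\nu)=1/\gamma(\M)$ and $\rho(\nu)=1/\omega(\M)$. Finally, $\beta(\nu)>0$ if and only if $\M$ has moderate growth, that is, $M_{p+q}\le A^{p+q}M_pM_q$ for some $A$ and all $p,q$.

\begin{corollary}
Let $b\ge0$, and let the Dirichlet series $\sum_{n\ge1}c_nn^{-s}$ converge for $s>b$ and be unbounded as $s\downarrow b$. Then $\gamma(\M)>b$ if and only if $\sum_{n=1}^pc_nm_{\lfloor p/n\rfloor}=O(m_p)$.
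\end{corollary}

\begin{proof}
We apply Theorem~\ref{th:main} with $a=\oo$, $\mu=\sum_nc_n\delta_{1/n}$ and $g(t)=m_{\lfloor t\rfloor}$. Both $g(y)$ and $T_\mu g(y)$ depend only on $p=\lfloor y\rfloor$.
\end{proof}

For example, one may take $c_n=n^{b-1}+(-1)^nn^b$, although this series converges absolutely only for $s>b+1$. The next result uses a two-sided kernel, which changes sign when $\theta>\pi/2$.

\begin{corollary}
Let $m_0=1$, $\omega(\M)>1$ and $P(z)=\prod_{p\ge0}(1+z/m_p)$. Fix $\theta\in[0,\pi)$ with $\theta\ne\pi/2$. Then $\log|P(re^{i\theta})|=O(\nu(r))$ as $r\to\oo$ if and only if $\M$ has moderate growth and $\gamma(\M)>1$.
\end{corollary}

\begin{proof}
As $\rho(\nu)<1$, integration by parts gives $\log|P(re^{i\theta})|=T_\mu\nu(r)$, where
$$d\mu=\operatorname{Re}\frac{e^{i\theta}}{t(t+e^{i\theta})}\,dt,\qquad
\hmu(s)=\frac{\pi\cos(s\theta)}{\sin(\pi s)},\quad0<s<1.$$
The transform is unbounded near $0$ and near $1$, so Theorem~\ref{th:main} applies.
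\end{proof}

\section{Counter-examples without the hypothesis on the order}

In this section $b=-\oo$ and $a>0$.

\subsection{A perturbation of the power kernel}

The first example shows that $\rho(\sigma)<a$ cannot be weakened to $\int_1^\oo\sigma(t)t^{-1-a}\,dt<\oo$. This is so even if the kernel is dominated by a multiple of the one in \eqref{eq:classical} and has almost the same transform.

\begin{proposition}
For every $\ep>0$ there are a bounded real function $k$ and a nondecreasing function $\sigma(t)\asymp t^a/\log^2(et)$ such that the kernel $d\mu=k(\log t)\,t^{-1-a}dt$ on $[1,\oo)$ satisfies
$$|(a-s)\hmu(s)-1|\le\ep\quad\text{for all }s<a,\qquad T_\mu\sigma(y)=0\quad\text{for all }y\ge1.$$
Thus $\sigma$ satisfies $(B_\mu)$, although $\alpha(\sigma)=a$.
\end{proposition}

\begin{proof}
For $\tau>0$ let
$$k(u)=1-\frac{1}{\cosh(\pi\tau/4)}\operatorname{Re}\frac{u^{i\tau}}{\Gamma(1+i\tau)}.$$
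For $\operatorname{Re}z>0$ we have
$$\int_0^\oo e^{-zu}k(u)\,du=\frac1z\Big(1-\frac{\cos(\tau\log z)}{\cosh(\pi\tau/4)}\Big).$$
Taking $z=a-s$ gives the first assertion for large $\tau$. With $\delta=2\pi/\tau$, this transform vanishes at the points $z_n=e^{n\delta+i\pi/4}$, $n\in\mathbb Z$. Put
$$h(x)=\delta\operatorname{Re}\sum_{n\in\mathbb Z}z_n^2e^{-z_nx},\qquad x>0.$$
Let $\Phi(v)=\zeta^2e^{-\zeta}$, where $\zeta=e^{v+i\pi/4}$. Rotation of the contour gives $\int_\R\Phi=1$. Since $x^2h(x)$ is the real part of the Riemann sum $\delta\sum_n\Phi(n\delta+\log x)$, we get $|x^2h(x)-1|\le\delta\int_\R|\Phi'|\le1/2$ for large $\tau$. In the same way $\sum_n|z_n^je^{-z_nx}|=O(x^{-j})$ for $j=2,3$.

The case $j=3$ gives $h'/h=O(1/x)$, so $f(x)=e^{ax}h(x+x_0)$ is increasing on $[0,\oo)$ for large $x_0$. The case $j=2$ justifies termwise integration, which gives $T_\mu f=0$. We take $\sigma(t)=f(\log t)$.
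\end{proof}

One may still look for a finer criterion, valid for weights of any order. The next theorem excludes every criterion that defines a Borel set of kernels, as conditions (ii) of Theorems~\ref{th:main} and~\ref{th:trunc} do. It also excludes every criterion that depends only on $\hmu$ modulo entire functions. This way of ruling out a characterization is familiar from the theory of sets of uniqueness, see \cite[Sect.~33]{Ke}.

\begin{theorem}\label{th:borel}
Let $\mathcal A$ be the set of finite real measures $\mu$ on $[1,\oo)$ such that, for every monotone $g$, $(B_\mu)$ is equivalent to $\alpha(g)<a$. There is a set $\mathcal K$ of finite real measures, compact in the total variation norm, such that
\begin{enumerate}[(i)]
\item for $\mu\in\mathcal K$, $\hmu(s)$ converges absolutely for $s<a$ and tends to $+\oo$ as $s\uparrow a$,
\item the transforms of any two elements of $\mathcal K$ differ by an entire function,
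\item $\mathcal A\cap\mathcal K$ is not a Borel set.
\end{enumerate}
\end{theorem}

The proof occupies the rest of the section. After the substitution $t\mapsto t^{a}$ we may assume that $a=1$.

\subsection{Construction of $\mathcal K$}

We enumerate the finite sequences of natural numbers, called nodes, as $0,1,2,\dots$. We do this so that $0$ is the empty sequence and $n^-<n$ for $n\ge1$, where $n^-$ is obtained by deleting the last term of $n$. We call $n$ a child of $n^-$. A \emph{tree} is a set $\T$ of nodes that contains $0$ and is closed under $n\mapsto n^-$. It is \emph{well founded} if it contains no infinite chain of successive children. The trees form a compact subset of $\{0,1\}^{\N_0}$, and the set of well-founded trees is not Borel \cite[27.1 and 32.B]{Ke}.

Let $y_0=4$, $J_n=\exp(y_n^3)$ and $y_{n+1}=4J_n^2$. For $n\ge1$ we always write $m=n^-$, and we put $u_n=y_n-y_m/2$. In the logarithmic variable we define
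$$\lambda_n=e^{-u}\mathbf 1_{[J_n,J_n^2]}\,du,\qquad
\pi_n=\frac{\delta_{2y_n}}{J_mJ_n},\qquad
d_n=e^{-y_n^2}(\delta_{u_n+1/J_n}-\delta_{u_n}).$$
Given a tree $\T$, we define recursively
$$\mu^{(n)}=\sum_{1\le j<n}(\eta_j+d_j+\pi_j+\lambda_j),\qquad
\eta_n=\begin{cases}-\dfrac{J_m}{J_n}\,\delta_{y_n-y_m}*\mu^{(m)},&n\in\T,\\[4pt] 0,&n\notin\T.\end{cases}$$
The measure $\eta_n$ lets a rise of the weight near $y_n$ cancel the effect of a rise near $y_m$. The measures $d_n$ and $\pi_n$ limit the position and size of such rises.

By induction, $\mu^{(m)}$ is carried by $[0,y_m/4]$ and has norm at most $1$. So $\eta_n$ is carried by $[y_n-y_m,y_n-3y_m/4]$, and
\begin{equation}\label{eq:eta}
\|\eta_n\|\le J_m/J_n\le y_ne^{-y_n^3},\qquad\sum_n\int e^u\,d|\eta_n|\le1.
\end{equation}
The four measures of index $n$ have disjoint supports in $(J_{n-1}^2,J_n^2]$, and their norms add up to at most $3e^{-y_n^2}$. Hence $\mu_\T=\lim_n\mu^{(n)}$ exists in norm, uniformly in $\T$. As $\mu^{(n)}$ depends on finitely many nodes, the map $\T\mapsto\mu_\T$ is continuous. Let $\mathcal K$ be its image.

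The positive measure $\lambda=\sum_n\lambda_n$ does not depend on $\T$. Its transform is finite for $s<1$ and infinite at $s=1$. For every real $s$,
$$\int e^{su}\,d|\mu_\T-\lambda|\le\sum_n3e^{2|s|y_n-y_n^2}<\oo.$$
This proves (i) and (ii). For (iii) it suffices to show that $\mu=\mu_\T$ belongs to $\mathcal A$ if and only if $\T$ is well founded.

\subsection{Trees with an infinite branch}

Let $\mathcal B\subseteq\T\setminus\{0\}$ be an infinite chain of successive children that starts at a child of $0$. Put
$$\psi_n(x)=J_n\min\big(1,\max(0,x-y_n)\big),\qquad f=1+\sum_{n\in\mathcal B}\psi_n\quad\text{on }[0,\oo).$$
Then $f$ is nondecreasing and $\alpha(f)=\rho(f)=\oo$. For $n\in\mathcal B$, the definition of $\eta_n$ gives $T_{\eta_n}\psi_n=-T_{\mu^{(m)}}\psi_m$. Hence
$$T_\mu\psi_n=T_{\mu^{(n)}}\psi_n-T_{\mu^{(m)}}\psi_m+r_n,$$
where $r_n$ is the contribution of $d_n$, $\pi_n$, $\lambda_n$ and the measures of larger index. Since $\psi_n$ is bounded by $J_n$ and is $J_n$-Lipschitz,
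$$|r_n|\le e^{-y_n^2}+\frac1{J_m}+J_ne^{-J_n}+4J_ne^{-y_{n+1}^2}\le\frac2{J_m}.$$
If $x\le y_m/2-1$, then $\psi_n(x+\cdot)$ vanishes on the supports of $\mu^{(n)}$, $\eta_n$ and $d_n$. For fixed $x$, this is the case for all but finitely many $n\in\mathcal B$. So $T_\mu f(x)$ converges absolutely and the sum over $\mathcal B$ telescopes, which gives $|T_\mu f|\le1+\sum_{j\ge0}2/J_j$. As $f\ge1$, condition $(B_\mu)$ holds, and $\mu\notin\mathcal A$.

\subsection{Well-founded trees}

Let $\T$ be well founded. By \eqref{eq:easy}, we only have to show that a nondecreasing $f$ satisfying $(B_\mu)$, with constant $C$, has $\alpha(f)<1$. Put $h(x)=f(x)e^{-x}$ and $H(Y)=\int_0^Yh$.
\smallskip

\emph{A priori bounds.} Since $T_\mu f(0)$ converges, the contributions of the atoms at the points $u_n$ are bounded. So $f(u_n)=O(e^{y_n^2})$, and \eqref{eq:eta} gives $\sum_nT_{|\eta_n|}f(0)<\oo$. Also $T_{d_n}f\ge0$, because $f$ is nondecreasing. Hence the contributions of the $\pi_n$ and $\lambda_n$ to $T_\mu f(0)$ are summable. Thus there is $S$ with
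\begin{equation}\label{eq:apriori}
f(u_n)\le Se^{y_n^2},\qquad\sum_n\frac{f(2y_n)}{J_{n^-}J_n}\le S,\qquad\int_{J_n}^{J_n^2}h\le S.
\end{equation}
The last bound gives $f(J_n)\le Se^{J_n+1}$, and so $H(J_n^2)\le4Se^{J_n}$. Discarding the nonnegative contributions of $d_n$ and $\pi_n$ in $(B_\mu)$, we get
\begin{equation}\label{eq:onesided}
T_\lambda f\le Cf+\sum_nT_{|\eta_n|}f\qquad\text{on }[0,\oo).
\end{equation}

\emph{The distant terms.} We call a node $n$ \emph{heavy} if $f(2y_n)>\sqrt{J_n}$. For $v\ge1$ put
$$E_v=\sum_{n>v}T_{|\eta_n|}f(J_v^2).$$
The $n$-th term vanishes unless $n\in\T$, and it is at most $J_mf(2y_n)/J_n$. We estimate three groups of terms.
\begin{itemize}
\item If $n$ is not heavy, the term is at most $J_{n-1}/\sqrt{J_n}$. These terms add up to at most $1$.
\item If $m>v$, then $J_v^2+u\le u_n$ on the support of $\eta_n$. By \eqref{eq:eta} and \eqref{eq:apriori}, these terms add up to at most $S$.
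\item By \eqref{eq:apriori}, the terms with $m<v$ add up to at most $J_{v-1}^2S\le y_vS$.
\end{itemize}
Therefore $E_v\le1+S+y_vS$ if $v$ has no heavy child in $\T$. Moreover $E_v\le1$ if no $n>v$ is heavy.
\smallskip

\emph{Heavy nodes have heavy children.} Choose $L$ with $R:=\int_{[0,L]}e^u\,d\lambda\ge C+3$. We multiply \eqref{eq:onesided} by $e^{-x}$ and integrate over $[0,Y]$, where $Y\le J_v^2$. The measures $\eta_n$ with $n\le v$ are carried by $[0,y_v]$, so \eqref{eq:eta} gives
$$R\big(H(Y)-H(L)\big)\le CH(Y)+H(Y+y_v)+E_v.$$
With $D=RH(L)$, this implies $3H(Y)\le D+E_v+H(Y+y_v)$. We iterate $k=\lceil J_v\rceil$ times, starting from $Y=3y_v$. This is allowed because $(k+3)y_v\le J_v^2$. We obtain
\begin{equation}\label{eq:H}
e^{-3y_v}f(2y_v)\le H(3y_v)\le D+E_v+3^{-k}\cdot4Se^{J_v}\le D+E_v+4S.
\end{equation}
Since $\sqrt{J_v}=\exp(y_v^3/2)$, it follows that there is $v_0$ such that every heavy node $v\ge v_0$ has a heavy child in $\T$.
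\smallskip

\emph{Conclusion.} As $\T$ is well founded, no node $v\ge v_0$ is heavy. So $E_v\le1$ for $v\ge v_0$, and \eqref{eq:H} shows that $h$ is integrable. We now multiply \eqref{eq:onesided} by $e^{-x}$ and integrate over $[Y,\oo)$. Using \eqref{eq:eta} again, we get
$$R\int_{Y+L}^\oo h\le(C+1)\int_Y^\oo h,\qquad Y\ge0.$$
Since $R\ge C+3$, it follows that $\int_Y^\oo h\le\frac R2\int_Y^{Y+L}h$. Lemma~\ref{lem:blocks}.(i) gives $\alpha(f)<1$. Hence $\mu\in\mathcal A$, and Theorem~\ref{th:borel} is proved.\qed

\end{document}
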